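\documentclass[letterpaper,oneside]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fR}{\mathfrak{R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\title{Tanisaki ideals for classical Springer fibers via limit symbols}
\author{Claude}
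\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every nilpotent element of a symplectic or orthogonal Lie algebra, we give explicit generators for the kernel of the restriction from the cohomology of the flag variety to that of the Springer fiber. This extends a theorem of De Concini, Procesi and Tanisaki for $\mathfrak{gl}_n$. The same ideals present the whole cohomology ring of every exotic Springer fiber, and they define scheme-theoretic intersections of nilpotent orbit closures with a Cartan subspace. We also prove that the Specht ideals of the hyperoctahedral group are radical. The proofs use the Green functions attached to limit symbols to pass from parabolic subgroups to arbitrary bipartitions.
\end{abstract}

\setcounter{tocdepth}{1}
\setcounter{section}{-1}
\maketitle
\renewcommand\contentsname{}
\tableofcontents

\section{Introduction}

The cohomology of a Springer fiber of $\mathfrak{gl}_n$ is one of the basic graded representations of the symmetric group. It is generated by the Chern classes of the tautological line bundles. De Concini and Procesi \cite{dp81} identified it with the coordinate ring of the intersection of a nilpotent orbit closure with the diagonal matrices. Tanisaki \cite{tan82} put the relations in a simple form, as partial elementary symmetric polynomials. This presentation underlies much of the later combinatorics of these rings, starting with \cite{gp92}.

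For symplectic and orthogonal Lie algebras the Chern classes need not generate the cohomology, but one can still ask for the relations among them. Tanisaki treated some symplectic orbits in \cite{tan82}. Carrell \cite{car86} and Kumar--Procesi \cite{kp12} described the ring through Weyl group orbits when the nilpotent element is regular in a Levi subalgebra and the Chern classes generate. Hoang \cite{hoa24} studied these orbit rings in classical types in connection with the Hikita conjecture. Presentations are also known for two-row Springer fibers of type $D$ \cite{es16} and for exotic Springer fibers of one-row bipartitions \cite{sw22}. For general nilpotent elements, Kato \cite{kat15} proved that each Springer piece of the homology is generated by its top degree, which determines the relations implicitly. To our knowledge, no explicit set of relations has been given in general. The purpose of this paper is to give one.

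Our starting point is an idea of Kim \cite{kim20}. In his study of $q$-Kreweras numbers, he replaces the Springer theories of $SO_{2n+1}$ and $Sp_{2n}$ by Shoji's Green functions attached to limit symbols \cite{sho04}. These depend only on the hyperoctahedral group $W$, and there is one for every bipartition. Among the bipartitions he singles out the image of a map $\Phi$ defined on parabolic subgroups of $W$. We make the same replacement for cohomology rings. Its advantage here is that every bipartition is the least upper bound of two bipartitions in the image of $\Phi$, and the relations for those two can be found by counting.

To a bipartition $\tau=(\mu,\nu)$ of $n$ we attach the partitions $\alpha=(\mu+\nu)^T$ and $\beta=(\mu_{\geq2}+\nu)^T$. Let $I_\tau\subset\bC[x_1,\ldots,x_n]$ be the ideal generated by
\begin{equation}\label{eq:gens}
\begin{aligned}
&h_d(x_i^2: i\in K)&&\text{for } d>\alpha_1+\cdots+\alpha_k-k,\\
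&h_d(x_i^2: i\in K)\textstyle\prod_{i\in K}x_i&&\text{for } d>\beta_1+\cdots+\beta_k-k.
\end{aligned}
\end{equation}
Here $K$ runs over the nonempty subsets of $\{1,\ldots,n\}$, $k=|K|$, and $h_d$ is the complete symmetric polynomial. We prove the following.
\begin{enumerate}[label=\textbullet]
\item Theorem \ref{thm:main}: the cohomology ring of the exotic Springer fiber of $\tau$ is $\bC[x_1,\ldots,x_n]/I_\tau$.
\item Theorem \ref{thm:classical}: for any nilpotent element of type $B$, $C$ or $D$, the ideal of relations among the Chern classes on its Springer fiber is $I_\tau$, where $\tau$ is given by the Springer correspondence.
\item Theorem \ref{thm:cartan}: $I_\tau$ defines the intersection of a nilpotent orbit closure with a Cartan subspace for the symmetric pair $(GL_{3n},GL_n\times GL_{2n})$.
\item Theorem \ref{thm:specht}: the Specht ideals of $W$ are radical, as conjectured by Debus, Moustrou, Riener and Verdure \cite{dmrv23}.
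\end{enumerate}

We rely on Kato's results \cite{kat15,kat17}, which identify the rings in the first two statements with the duals of spaces of derivatives of Specht polynomials. What we add there is the list of generators. The parabolic case is close to \cite{tan82,car86,hoa24}, and we use the recursion of \cite{gp92} for it. The passage to arbitrary bipartitions uses affine Demazure modules. Their link with these rings is familiar in type $A$ \cite{cl06}, and a related current algebra model for limit symbols appears in \cite{kat21}.

All cohomology has complex coefficients. For a classical Springer fiber we describe the subring generated by the Chern classes, which may be smaller than the whole cohomology. For a very even element of type $D$ we use the flag variety of $O_{2n}$, so its two Springer fibers are treated together.

Section \ref{sec:def} fixes notation. Section \ref{sec:limit} recalls the facts we need about limit symbols and states the theorems. Theorem \ref{thm:main} is proved in Sections \ref{sec:par} and \ref{sec:arb}, and each of the last three sections proves one of the remaining theorems.

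\section{Definitions and notations}\label{sec:def}

We write $[a,b]$ for an interval of integers. Partitions are padded with zeros. For a partition $\lambda$, let $\lambda^T$ be its conjugate, $\lambda_{\geq2}=(\lambda_2,\lambda_3,\ldots)$, and $\lambda[k]=\lambda_1+\cdots+\lambda_k$. Sums of partitions are taken entrywise, and $\cup$ denotes the union of parts. We write $\lambda\preceq\lambda'$ if $\lambda[k]\leq\lambda'[k]$ for all $k$. The sizes need not be equal.

Let $\fP_{n,2}$ be the set of bipartitions of $n$. For $\tau=(\mu,\nu)\in\fP_{n,2}$ we set
\begin{align*}
\alpha(\tau)&=(\mu+\nu)^T,\qquad\beta(\tau)=(\mu_{\geq2}+\nu)^T,\\
z(\tau)&=|\nu|+2\textstyle\sum_i(i-1)(\mu_i+\nu_i).
\end{align*}
The parts of $\alpha(\tau)$ are the column lengths of $\mu$ and $\nu$. The parts of $\beta(\tau)$ are the same lengths after each column of $\mu$ is shortened by one. Hence $\alpha_j-\beta_j\in\{0,1\}$, the difference is $1$ for exactly $\mu_1$ indices $j$, and $(\alpha,\beta)$ determines $\tau$.

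Let $\tau[i]$ be the sum of the first $i$ terms of $(\mu_1,\nu_1,\mu_2,\nu_2,\ldots)$. We write $\sigma\leq\tau$ if $\sigma[i]\leq\tau[i]$ for all $i$. For $j\geq0$ we have
\[
n-\tau[2j]=\sum_k\max(\alpha_k-j,0),\qquad n-\tau[2j+1]=\sum_k\max(\beta_k-j,0).
\]
The usual criterion for weak majorization therefore gives
\begin{equation}\label{eq:order}
\sigma\leq\tau\iff\alpha(\tau)\preceq\alpha(\sigma)\ \text{ and }\ \beta(\tau)\preceq\beta(\sigma).
\end{equation}

Let $S=\bC[x_1,\ldots,x_n]$, on which $W$ acts by signed permutations. We put $y_i=x_i^2$ and $x_K=\prod_{i\in K}x_i$. We write $h_d(y_K)$ and $e_d(y_K)$ for the complete and elementary symmetric polynomials in the $y_i$ with $i\in K$, with $h_d=0$ for $d<0$. Let $S^\vee=\bC[\xi_1,\ldots,\xi_n]$ be the graded dual of $S$, with the monomials as dual bases. It is an $S$-module: $x_i$ lowers the exponent of $\xi_i$ by one, and kills monomials not containing $\xi_i$. After rescaling monomials this is differentiation. Taking orthogonal complements matches graded ideals of $S$ with graded submodules of $S^\vee$. The graded character of a $W$-module $M$ is denoted by $\ch M$.

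A \emph{filling} of $\tau$ distributes $[1,n]$ among the columns of $\mu$ and $\nu$ according to their lengths. Its \emph{Specht polynomial} is $\prod_C\Delta_C$, where $C$ runs over the columns and
\[
\Delta_C=\prod_{i<j\text{ in }C}(y_j-y_i)\ \text{ for a column of }\mu,\qquad
\Delta_C=x_C\prod_{i<j\text{ in }C}(y_j-y_i)\ \text{ for a column of }\nu.
\]
These polynomials span a module $E_\tau\subset S$ of degree $z(\tau)$, which affords the irreducible character $\chi^\tau$. It is the only copy of $\chi^\tau$ in degree at most $z(\tau)$. Let $E_\tau^\vee\subset S^\vee$ be the same space written in the variables $\xi_i$. We set
\[
D_\tau=S\cdot E_\tau^\vee\subset S^\vee,\qquad J_\tau=S\cdot E_\tau\subset S.
\]
The ideal $J_\tau$ is the \emph{Specht ideal} of $\tau$.

\section{Tanisaki ideals attached to limit symbols}\label{sec:limit}

\subsection{Green functions and exotic Springer fibers}
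Let $V$ be a symplectic space of dimension $2n$ and $G=Sp(V)$. The exotic nilpotent cone $\cN$ consists of the pairs $(N,v)$ where $N$ is a self-adjoint nilpotent operator and $v\in V$. The pair lies in the orbit $\cO_\tau$ when $N$ has Jordan type $\alpha^T\cup\alpha^T$ on $V$ and $\alpha^T\cup\beta^T$ on $V/\bC[N]v$.

Let $\cB$ be the variety of isotropic flags $F_1\subset\cdots\subset F_n$. The exotic resolution $\pi:\widetilde\cN\to\cN$ has as fiber over $(N,v)$ the set of $N$-stable flags with $v\in F_n$. We write $\cB_\tau$ for the fiber over a point of $\cO_\tau$, and map $S$ to $H^*(\cB_\tau)$ by $x_i\mapsto c_1(F_i/F_{i-1})$. We give $H^{2i}$ degree $i$.

Let $Q_\tau(q)$ be the Green function attached to the limit symbol of $\tau$. As in \cite{kim20}, let $m_\tau(r)$ be half the multiplicity of $r$ in $\alpha^T\cup\beta^T$, rounded down. We use the following known facts.
\begin{enumerate}[label=(G\arabic*)]
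\item\label{G1} The closure order on the orbits is $\leq$. The codimension of $\cO_\tau$ is $2z(\tau)$, and $\dim\cB_\tau=z(\tau)$. The stabilizer $G_\tau$ of a point of $\cO_\tau$ is connected, with reductive quotient $\prod_rSp_{2m_\tau(r)}$. See \cite{kat09,ah08,sun11}.
\item\label{G2} The odd cohomology of $\cB_\tau$ vanishes. The group $W$ acts on $H^*(\cB_\tau)$ with graded character $Q_\tau$, and $S\to H^*(\cB_\tau)$ is equivariant. The top degree affords $\chi^\tau$. The character $\chi^\sigma$ occurs if and only if $\sigma\geq\tau$, and in that case it occurs in degree $z(\sigma)$. See \cite{kat09,ss14,kat17}.
\item\label{G3} We have $\ch D_\tau=Q_\tau$. This is the conjecture of Shoji \cite{sho04} proved by Kato \cite{kat17,kat21}.
\item\label{G4} For $G$-stable locally closed $Y\subset\cN$, the algebra $\bC[W]\ltimes S$ acts on the equivariant Borel--Moore homology of $\pi^{-1}(Y)$. The action is compatible with the long exact sequences and with the action on the fibers. For $Y=\cN$ this module is $S$. See \cite{kat09,kat17}.
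\end{enumerate}

\begin{lem}\label{lem:dual}
The map $H_*(\cB_\tau)\to S^\vee$ is an isomorphism onto $D_\tau$. Moreover, $D_\sigma\subset D_\tau$ if and only if $\sigma\geq\tau$.
\end{lem}
\begin{proof}
A top-dimensional component of $\cB_\tau$ pairs nontrivially with a power of an ample class. So the image contains a copy of $\chi^\tau$ in degree $z(\tau)$, which must be $E_\tau^\vee$. The image is an $S$-submodule, hence contains $D_\tau$, and the dimensions agree by \ref{G3}. The second claim follows from \ref{G2}, because $E_\sigma^\vee$ is the only copy of $\chi^\sigma$ in its degree.
\end{proof}

\subsection{Parabolic bipartitions}
We call $\tau$ \emph{parabolic} if $\alpha(\tau)=\beta(\tau)+(1^b)$ for some $b\geq0$. Any partition $\beta$ of $n-b$ gives one such bipartition. With $a=\beta^T$, it is the image under Kim's map $\Phi$ of the parabolic subgroup of type $B_b\times\prod_rA_{a_r-1}$.

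For an arbitrary $\tau=(\mu,\nu)$ with partitions $(\alpha,\beta)$, we define parabolic bipartitions $\tau^\alpha$ and $\tau^\beta$ by the pairs
\[
(\alpha,\alpha)\qquad\text{and}\qquad(\beta+(1^{\mu_1}),\beta),
\]
respectively.

\begin{lem}\label{lem:join}
We have $\sigma\geq\tau$ if and only if $\sigma\geq\tau^\alpha$ and $\sigma\geq\tau^\beta$. Also $I_\tau=I_{\tau^\alpha}+I_{\tau^\beta}$.
\end{lem}
\begin{proof}
We have $\beta[k]\leq\alpha[k]\leq\beta[k]+\min(k,\mu_1)$. Thus each partial sum attached to $\tau$ is the smaller of the corresponding partial sums attached to $\tau^\alpha$ and $\tau^\beta$. Now use \eqref{eq:order} and \eqref{eq:gens}.
\end{proof}

\subsection{Presentations of cohomology rings}
The following theorem is proved in Sections \ref{sec:par} and \ref{sec:arb}.

\begin{thm}\label{thm:main}
For every $\tau\in\fP_{n,2}$ we have $I_\tau=D_\tau^\perp$. Consequently $H^*(\cB_\tau)\simeq S/I_\tau$ as graded rings with $W$-action, and $\ch S/I_\tau=Q_\tau$.
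\end{thm}

Now let $e$ be a nilpotent element of $\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$, and set $\delta=-1$, $0$ or $1$ accordingly. Let $\cB_e$ be the variety of $e$-stable isotropic flags $F_1\subset\cdots\subset F_n$. In the last case we allow both families of maximal isotropic subspaces. If $e$ has Jordan type $\lambda$, we define $\tau(\lambda)\in\fP_{n,2}$ by
\begin{equation}\label{eq:springer}
\tau(\lambda)[i]=\left\lfloor\frac{\lambda[i]+\delta}2\right\rfloor\ \text{ for odd }i,\qquad
\tau(\lambda)[i]=\left\lfloor\frac{\lambda[i]}2\right\rfloor\ \text{ for even }i.
\end{equation}
This is the Springer correspondence for the trivial local system \cite[Section 13.3]{car93}, written in terms of partial sums. See also \cite{ahs11}.

\begin{thm}\label{thm:classical}
The kernel of the map $S\to H^*(\cB_e)$, $x_i\mapsto c_1(F_i/F_{i-1})$, is $I_{\tau(\lambda)}$. In particular, its image is isomorphic to the cohomology ring of the exotic Springer fiber $\cB_{\tau(\lambda)}$.
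\end{thm}

\begin{rmk}
For $\tau=((p),(r))$ the ideal is generated by the $x_i^2$ and the $x_K$ with $|K|=r+1$, in agreement with \cite{es16,sw22}. For $\lambda=(3,3)$ in $\mathfrak{sp}_6$ we get $\tau=((1),(2))$. The Chern classes then generate a subring of dimension $7$, while $H^*(\cB_e)$ has dimension $8$.
\end{rmk}

\subsection{Intersections with a Cartan subspace}\label{sec:cartandef}
Let $V_0$ and $V_1$ have bases $v_1,\ldots,v_n$ and $v'_1,\ldots,v'_{2n}$. The group $GL(V_0)\times GL(V_1)$ acts on the space $\fR$ of pairs $f:V_0\to V_1$, $g:V_1\to V_0$. Let $\fa\subset\fR$ consist of the pairs with $f(v_i)=x_iv_i'$ and $g(v_i')=x_iv_i$ for $i\leq n$, and $g(v_i')=0$ for $i>n$. Thus $\bC[\fa]=S$.

Choose a filling of $\tau$. For a column $C$, let $V_{0,C}$ and $V_{1,C}$ be spanned by the $v_i$ and the $v_i'$ with $i\in C$. If $C$ is a column of $\nu$, add to $V_{1,C}$ one vector $v_i'$ with $i>n$, using a different vector for each column. Take a pair $(f_C,g_C)$ on these two spaces such that $f_C\oplus g_C$ is a single nilpotent Jordan block and $g_C$ is surjective. Let $\cO'_\tau\subset\fR$ be the orbit of the direct sum of these pairs, extended by zero. It does not depend on the choices.

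\begin{thm}\label{thm:cartan}
The scheme-theoretic intersection of the reduced variety $\overline{\cO'_\tau}$ with $\fa$ has coordinate ring $S/I_\tau$.
\end{thm}

\subsection{Specht ideals}
The last theorem concerns the ideals generated by Specht polynomials, in place of the ideals that annihilate them.

\begin{thm}\label{thm:specht}
For every $\tau\in\fP_{n,2}$ the ideal $J_\tau$ is radical.
\end{thm}

\section{Parabolic bipartitions}\label{sec:par}

In this section we prove Theorem \ref{thm:main} when $\tau$ is parabolic.

\subsection{The relations}
We use the generating series
\[
H_K(u)=\prod_{i\in K}(u-y_i)^{-1}=\sum_{d\geq0}h_d(y_K)u^{-|K|-d}.
\]
The generators of $I_\tau$ are the coefficients of the negative powers of $u$ in $u^{\alpha[k]}H_K(u)$ and in $u^{\beta[k]}x_KH_K(u)$.

For a filling of $\tau$, let $I'$ be the ideal generated by the $e_j(y_C)$ for all columns $C$ and all $j\geq1$, and by the $x_C$ for the columns of $\mu$.

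\begin{lem}\label{lem:rel}
For any $\tau$ and any filling, $I'$ annihilates the Specht polynomial in $S^\vee$, and $I_\tau\subset I'$. Hence $I_\tau\subset D_\tau^\perp$.
\end{lem}
\begin{proof}
Applying $e_j(y_C)$ to $\Delta_C(\xi)$ gives an alternant of smaller degree with the same parity in each variable, so the result is zero. For a column of $\mu$, each monomial of $\Delta_C(\xi)$ misses a variable, so $x_C$ kills it.

Modulo $I'$ we have $\prod_{i\in C}(u-y_i)=u^{|C|}$. Thus $u^{|C|}H_{K\cap C}(u)$ equals the polynomial $\prod_{i\in C\setminus K}(u-y_i)$. If $C$ is a column of $\mu$, the constant term of $x_{K\cap C}\prod_{i\in C\setminus K}(u-y_i)$ is a multiple of $x_C$. So $u^{|C|-1}x_{K\cap C}H_{K\cap C}(u)$ is also a polynomial modulo $I'$. Now multiply over the columns that meet $K$, of which there are at most $k$.
\end{proof}

\subsection{An upper bound}
Write $I(b,\beta)$ for the ideal of the parabolic bipartition given by $b$ and $\beta$. Here $\alpha[k]=\beta[k]+\min(k,b)$. Put $a=\beta^T$.

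\begin{lem}\label{lem:upper}
We have $\dim S/I(b,\beta)\leq2^{n-b}\,n!/(b!\prod_ra_r!)$.
\end{lem}
\begin{proof}
The sign changes decompose $R=S/I(b,\beta)$ as $\bigoplus_{T\subset[1,n]}R_T$, where $R_T$ is the image of $x_T\bC[y_1,\ldots,y_n]$. Let $N_T(b,\beta)$ count the words of length $n$ with $b$ letters $0$ and $a_r$ letters $r$ for each $r\geq1$, which have no $0$ in a position of $T$. The sum of these numbers over $T$ is the stated bound. We show that $\dim R_T\leq N_T(b,\beta)$ by induction on $|T|$.

Let $T=\emptyset$. The ideal contains the symmetric polynomials in $y$ of positive degree, and modulo these $h_d(y_K)=\pm e_d(y_{[1,n]\setminus K})$. So it contains the elements $e_d(y_{[1,n]\setminus K})$ with $d>\alpha[k]-k$. By \cite{tan82} these generate an ideal of $\bC[y_1,\ldots,y_n]$ of codimension $n!/\prod_r\alpha^T_r!$. Since $\alpha^T=a\cup(b)$, this number is $N_\emptyset(b,\beta)$.

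Let $T\neq\emptyset$. By symmetry we may assume $n\in T$. The part of $R$ that is odd in $x_n$ has a filtration with quotients
\[
M_r=x_n^{2r-1}R/x_n^{2r}R\qquad(r\geq1),
\]
which are cyclic modules over $\bC[x_1,\ldots,x_{n-1}]$. The second family in \eqref{eq:gens} with $K=\{n\}$ gives $M_r=0$ for $r>\beta_1$. For $r\leq\beta_1$, let $\beta^{(r)}$ be obtained from $\beta$ by subtracting one from its last part that is at least $r$. Then $\beta^{(r)}[k]=\beta[k]-1$ if $\beta_{k+1}<r$, and $\beta^{(r)}[k]=\beta[k]$ otherwise. Sorting words by their last letter gives
\[
N_T(b,\beta)=\sum_{r=1}^{\beta_1}N_{T\setminus\{n\}}(b,\beta^{(r)}).
\]
It therefore suffices to show that $I(b,\beta^{(r)})$ annihilates $M_r$.

Take $K\subset[1,n-1]$ of size $k\geq1$ with $\beta_{k+1}<r$. Let $(\theta,p)=(\beta,x_K)$, or let $(\theta,p)=(\alpha,1)$ and assume $k\geq b$. In both cases $\theta_{k+1}<r$. Put $d=\theta[k]-k$. Since $d+r-1>\theta[k+1]-(k+1)$, we have in $R$
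\[
0=x_np\,h_{d+r-1}(y_{K\cup\{n\}})=\sum_{j\geq0}x_n^{2j+1}p\,h_{d+r-1-j}(y_K).
\]
The terms with $j<r-1$ vanish in $R$, and the terms with $j\geq r$ lie in $x_n^{2r}R$. Hence $p\,h_d(y_K)$ annihilates $M_r$.

Together with the relations of $R$, this accounts for the whole second family of generators of $I(b,\beta^{(r)})$, and for the first family when $k\geq b$. For $k<b$ the first family consists of the $h_d(y_K)$ with $d>\beta^{(r)}[k]$. These lie in the ideal generated by the second family, because
\[
h_d(y_K)=\sum_{\emptyset\neq L\subset K}x_L\cdot x_Lh_{d-|L|}(y_L)
\]
and $d-|L|>\beta^{(r)}[|L|]-|L|$.
\end{proof}

\subsection{The dimension of the Green function}

\begin{prop}\label{prop:par}
If $\tau$ is parabolic, then $I_\tau=D_\tau^\perp$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:dual}, \ref{lem:rel} and \ref{lem:upper}, it suffices to show that the Euler characteristic of $\cB_\tau$ equals the bound in Lemma \ref{lem:upper}.

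Write $V=\bigoplus_{r\geq0}(U_r\oplus U_r^*)$ with $\dim U_0=b$ and $\dim U_r=a_r$ for $r\geq1$. Let $N$ act on each $U_r$ by a single Jordan block and on $U_r^*$ by its transpose. Let $v$ generate $U_0$ under $N$. Then $(N,v)\in\cO_\tau$. This pair is fixed by the torus that scales the spaces $U_r$ with $r\geq1$ independently.

In a flag of $\cB_\tau$ fixed by this torus, $F_n$ meets $U_0\oplus U_0^*$ in an $N$-stable Lagrangian containing $v$, hence in $U_0$. Each $U_r$ and each $U_r^*$ has one $N$-stable subspace of each dimension. Those of dimensions $j$ in $U_r$ and $j'$ in $U_r^*$ are orthogonal exactly when $j+j'\leq a_r$. So the fixed flags correspond to words with $b$ letters $0$ and, for each $r\geq1$, a total of $a_r$ letters from $\{r,r^*\}$. There are $2^{n-b}n!/(b!\prod_ra_r!)$ of them.
\end{proof}

\section{Arbitrary bipartitions}\label{sec:arb}

The general case depends on the following statement.

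\begin{prop}\label{prop:int}
For $\tau,\tau'\in\fP_{n,2}$ we have $D_\tau\cap D_{\tau'}=\sum_{\sigma\geq\tau,\tau'}D_\sigma$.
\end{prop}

Granting this, Lemma \ref{lem:join}, Proposition \ref{prop:par} and Lemma \ref{lem:dual} give
\[
I_\tau^\perp=I_{\tau^\alpha}^\perp\cap I_{\tau^\beta}^\perp=D_{\tau^\alpha}\cap D_{\tau^\beta}=\sum_{\sigma\geq\tau}D_\sigma=D_\tau,
\]
which proves Theorem \ref{thm:main}. It remains to prove the proposition.

\subsection{Demazure modules}
Let $V(\Lambda)$ be an irreducible integrable highest weight module of a symmetrizable Kac--Moody algebra with Borel subalgebra $\fb$. A Demazure submodule is a submodule $U(\fb)w$ generated by an extremal weight vector $w$. We use the following theorem:
\begin{equation}\label{eq:dem}
\text{the intersection of two Demazure submodules is a sum of Demazure submodules.}
\end{equation}
Indeed, by \cite{kas93} each Demazure submodule is spanned by a subset of the global basis. By \cite{lit94,kas96} this subset consists of the paths whose initial direction lies below the given extremal weight in the Bruhat order. So a basis vector in the intersection lies in the Demazure submodule of its initial direction, and that submodule is contained in the intersection.

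\subsection{The Fock space}
Let $E=E_0\oplus E_1$, where $E_0$ and $E_1$ have dimension $n$ and fixed ordered bases. Subscripts will be read modulo $2$. The space $\bE=\bigoplus_{j\in\mathbb Z}E_j\xi^j$ is free of rank $2n$ over $\bC[t^{\pm1}]$, where $t=\xi^{-2}$. The loop algebra of $\mathfrak{sl}_{2n}$ acts on it as $\bigoplus_j\mathfrak{sl}(E)_j\xi^{-j}$, where $\mathfrak{sl}(E)_j$ consists of the operators of parity $j$.

Let $\fp$ be the sum of the terms with $j\geq0$, and let $\fl$ be the term with $j=0$. Order the basis of $\bE$ first by the power of $\xi$ and then by the given orders. The operators that weakly lower this order form the Iwahori subalgebra $\fb\subset\fp$. Let $\bE_-$ be the part of $\bE$ with negative powers of $\xi$, and put $\bE_+=\bE/\bE_-$.

We recall the standard level one action of $\widehat{\mathfrak{sl}}_{2n}$ on the semi-infinite wedge space of $\bE$ \cite{kr87}. We take charge $n$ relative to $\bE_-$. The wedge of the basis of $\bE_-\oplus E_0$ generates an irreducible integrable highest weight module $V(\Lambda)$. Its extremal vectors are the wedges of the $t$-stable sets of basis vectors of this charge. Wedging with the basis of $\bE_-$ embeds $\bigwedge^n\bE_+$ in the wedge space. On this subspace $\fp$ acts in the natural way, up to a character of $\fl$ that does not affect submodules.

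An extremal vector lying in $\bigwedge^n\bE_+$ is a wedge of strings
\begin{equation}\label{eq:strings}
\epsilon\wedge\epsilon\xi^2\wedge\cdots\wedge\epsilon\xi^{2c-2}\quad(\epsilon\in E_0),\qquad
\epsilon\xi\wedge\epsilon\xi^3\wedge\cdots\wedge\epsilon\xi^{2c-1}\quad(\epsilon\in E_1),
\end{equation}
with distinct basis vectors $\epsilon$. Its \emph{shape} is the bipartition $(\mu,\nu)$ whose column lengths are the lengths $c$ of the strings of the first and the second kind. Every shape occurs.

\subsection{Schur--Weyl duality}
Let $W$ act on $Y=E^{\otimes n}$ as follows. A permutation permutes the factors and multiplies by its sign. The $i$-th sign change acts on the $i$-th factor by $1$ on $E_0$ and by $-1$ on $E_1$. Then $Y$ contains the regular representation, so the functor $\bS(M)=(Y\otimes M)^W$ is exact and faithful. We have $\bS(S^\vee)=\bigwedge^n\bE_+$.

Antisymmetrizing within each string in \eqref{eq:strings} produces the factor $\Delta_C(\xi)$. Hence an extremal vector of shape $\tau$ lies in $\bS(E_\tau^\vee)$.

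\begin{lem}\label{lem:dem}
The space $\bS(D_\tau)$ is a Demazure submodule of $V(\Lambda)$.
\end{lem}
\begin{proof}
The algebra $\cA=(\End(Y)\otimes S)^W$ acts on $\bS(S^\vee)$. Since $Y^*\otimes\bS(E_\tau^\vee)\to E_\tau^\vee$ is surjective, so is $S\otimes Y^*\otimes\bS(E_\tau^\vee)\to D_\tau$. Applying $\bS$ gives $\bS(D_\tau)=\cA\cdot\bS(E_\tau^\vee)$.

Taking first the invariants of the sign changes, we see that $\cA$ is the algebra of symmetric tensors in the $n$-th tensor power of $\bigoplus_{j\geq0}\End(E)_jx^j$. The symmetric tensors of a unital algebra are generated by the elements $\sum_i1\otimes\cdots\otimes a\otimes\cdots\otimes1$. So $\cA$ is generated by $\fp$ and by the power sums $\sum_ix_i^{2j}$. For $j>0$ these power sums kill $D_\tau$ by Lemma \ref{lem:rel}. Therefore $\bS(D_\tau)=U(\fp)\,\bS(E_\tau^\vee)$.

The same argument in degree zero shows that $\fl$ generates $\End_W(Y)$. Hence $\bS(E_\tau^\vee)$ is an irreducible $\fl$-module. It contains the extremal vectors of shape $\tau$. The vector among these with suitably ordered string lengths is its lowest weight vector $w$. Thus $\bS(E_\tau^\vee)=U(\fb\cap\fl)w$ and $\bS(D_\tau)=U(\fb)w$.
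\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:int}]
The right side is contained in $D=D_\tau\cap D_{\tau'}$ by Lemma \ref{lem:dual}. By Lemma \ref{lem:dem} and \eqref{eq:dem}, the space $\bS(D)=\bS(D_\tau)\cap\bS(D_{\tau'})$ is a sum of modules $U(\fb)w$ with $w$ extremal. Such a vector $w$ lies in $\bigwedge^n\bE_+$, so it has a shape $\sigma$ and belongs to $\bS(E_\sigma^\vee\cap D)$. As $E_\sigma^\vee$ is irreducible, it is contained in $D$. Lemma \ref{lem:dual} gives $\sigma\geq\tau,\tau'$. Since $U(\fb)w\subset\bS(D_\sigma)$, we obtain $\bS(D)\subset\bS(\sum_{\sigma\geq\tau,\tau'}D_\sigma)$. The claim follows because $\bS$ is exact and faithful.
\end{proof}

\section{Springer fibers of types $B$, $C$ and $D$}\label{sec:classical}

Here we prove Theorem \ref{thm:classical}. Put $\tau=\tau(\lambda)$. The kernel in question is the orthogonal complement of the image of $H_*(\cB_e)\to S^\vee$. By Theorem \ref{thm:main} we must show that this image is $D_\tau$.

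We use two results about a connected reductive group in characteristic zero. Let $A(e)$ be the component group of the centralizer of $e$, and let $d$ be the dimension of the Springer fiber.
\begin{enumerate}
\item The $A(e)$-invariant part of the homology of the Springer fiber is generated by its top degree under cap products with the Chern classes of line bundles on the flag variety. This is the top-term generation theorem of \cite{kat15}.
\item The invariant part of the top homology is the Springer representation of $e$ for the trivial local system. It maps isomorphically onto the unique copy of that representation in degree $d$ of the polynomial ring, and $d$ is the lowest degree in which the representation occurs \cite{bm83}.
\end{enumerate}
The map to $S^\vee$ factors through the homology of the flag variety, on which $A(e)$ acts trivially. So its image is generated over $S$ by the copy described in (2). In types $B$ and $C$ this copy is $E_\tau^\vee$, and we are done.

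In type $D$, choose $g\in O_{2n}\setminus SO_{2n}$. Then $\cB_e$ is the disjoint union of the Springer fibers of $e$ and of $g^{-1}eg$ for $SO_{2n}$, compatibly with the tautological line bundles. Write $\tau=(\mu,\nu)$. Formula \eqref{eq:springer} gives $\mu_i\geq\nu_i$ for all $i$, so $z(\tau)$ is the lowest degree of the Springer representation.

If $e$ is not very even, then $\mu\neq\nu$. The module $E_\tau^\vee$ remains irreducible for the Weyl group of type $D$, and it is the copy in (2) for both fibers. If $e$ is very even, then $\mu=\nu$. The module $E_\tau^\vee$ splits into two irreducible summands, which are the copies in (2) for the two fibers. In both cases the image is $S\cdot E_\tau^\vee=D_\tau$. \qed

\section{Nilpotent orbit closures}\label{sec:cartan}

Here we prove Theorem \ref{thm:cartan}. Let $I\subset S$ be the restriction to $\fa$ of the ideal of $\overline{\cO'_\tau}$. We keep the notation of \ref{sec:cartandef}.

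\subsection{The inclusion $I_\tau\subset I$}
For a column $C$ of length $c$, the operator $N=g_Cf_C$ is a Jordan block of size $c$. By the Smith normal form, $(u-N)^{-1}$ is a polynomial matrix plus $u^{-c}$ times a polynomial matrix of rank one. The same holds for $f_C(u-N)^{-1}$. If $C$ is a column of $\mu$, then $g_C$ is invertible and
\[
f_C(u-N)^{-1}=g_C^{-1}\bigl(u(u-N)^{-1}-1\bigr),
\]
so for this matrix $u^{-c}$ may be replaced by $u^{1-c}$.

A summand of rank one contributes at most one column to each nonzero term in the multilinear expansion of a minor. Hence on $\cO'_\tau$ the $k\times k$ minors of $(u-gf)^{-1}$ have pole order at most $\alpha[k]$ at $u=0$. Likewise those of $f(u-gf)^{-1}$ have pole order at most $\beta[k]$. The coefficients of these minors as series in $u^{-1}$ are polynomial functions on $\fR$. On $\fa$, the minors with rows and columns indexed by $K$ are $H_K(u)$ and $x_KH_K(u)$. Therefore $I_\tau\subset I$.

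\subsection{The inclusion $I\subset I_\tau$}
Let $\fR_C$ be the space of pairs $(f,g)$ on $V_{0,C}$ and $V_{1,C}$. Define a subscheme $Z_C\subset\fR_C$ by the $c$ non-leading coefficients of the characteristic polynomial of $gf$. If $C$ is a column of $\mu$, use $\det f$ in place of $\det gf$. We claim that $Z_C$ is the reduced closure of the orbit of $(f_C,g_C)$.

The points of $Z_C$ are nilpotent pairs, and they form finitely many orbits. By \cite{kor71}, the dimension of such an orbit is half that of the conjugacy class of $f\oplus g$ in $\mathfrak{gl}(V_{0,C}\oplus V_{1,C})$. So its codimension in $\fR_C$ is at least $c$, with equality exactly when $f\oplus g$ is a single Jordan block. The only such orbit in $Z_C$ is that of $(f_C,g_C)$. Hence $Z_C$ is an irreducible complete intersection.

On the open set where $g$ is surjective, the map $(f,g)\mapsto gf$ is smooth. There $Z_C$ is the inverse image of the nilpotent cone of $\mathfrak{gl}_c$, which is reduced. A generically reduced complete intersection is reduced, so the claim follows.

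Thus $\prod_CZ_C$ is a closed subscheme of $\overline{\cO'_\tau}$. Its intersection with $\fa$ is defined by the ideal $I'$ of Lemma \ref{lem:rel}. So $I\subset I'$, and $I$ annihilates the Specht polynomial of the chosen filling. The filling was arbitrary, so $I\subset D_\tau^\perp=I_\tau$. \qed

\section{Specht ideals}\label{sec:specht}

We prove Theorem \ref{thm:specht} by separating the two conditions in \eqref{eq:order} once more.

\subsection{Expansion in Green functions}
For a subset $Z\subset\fP_{n,2}$ that is closed downward under $\leq$, put $J_Z=\sum_{\tau\in Z}J_\tau$. The next formula is a form of the standard filtration studied in \cite{kat17}. For $Z=\fP_{n,2}$ it is a case of the orthogonality relation from which \cite{kim20} obtains the $q$-Kreweras numbers.

\begin{prop}\label{prop:char}
We have
\[
\ch J_Z=\sum_{\tau\in Z}\frac{q^{2z(\tau)}\,Q_\tau(q^{-1})}{\prod_{r\geq1}\prod_{i=1}^{m_\tau(r)}(1-q^{2i})}.
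\]
Moreover, $J_\sigma\subset J_\tau$ whenever $\sigma\leq\tau$.
\end{prop}
\begin{proof}
First, $J_\tau$ contains the whole $\chi^\tau$-isotypic component of $S$. Indeed, a Specht polynomial transforms by a linear character of the group of signed permutations preserving each column. Every polynomial that transforms by this character is divisible by it. Each copy of $\chi^\tau$ is spanned by the $W$-translates of such a polynomial.

Let $M(Y)$ be the module in \ref{G4}, graded by complex codimension in $\widetilde\cN$. We have $M(\cO_\tau)=H_*^{G_\tau}(\cB_\tau)$ up to a shift. By \ref{G1} and \ref{G2} it has no odd part and is free over $H^*(BG_\tau)$, with fiber $H_*(\cB_\tau)$. The group $H_{2j}(\cB_\tau)$ sits in degree $2z(\tau)-j$. So $\ch M(\cO_\tau)$ is the term of $\tau$ in the stated sum.

The action of $H^*(BG_\tau)$ commutes with those of $S$ and $W$. By Lemma \ref{lem:dual} the fiber is generated over $S$ by $\chi^\tau$. By Nakayama's lemma, $M(\cO_\tau)$ is therefore generated over $S$ by its $\chi^\tau$-isotypic component. Its constituents $\chi^\sigma$ satisfy $\sigma\geq\tau$.

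Since there is no odd homology, the long exact sequences split into short ones. Identify $Z$ with a closed union of orbits. Then $M(Z)$ is an ideal of $M(\cN)=S$, filtered by the $M(\cO_\tau)$ with $\tau\in Z$. So it is generated by its isotypic components of types in $Z$, which gives $M(Z)\subset J_Z$. The quotient $S/M(Z)$ is filtered by the remaining $M(\cO_\tau)$, so it contains no $\chi^\sigma$ with $\sigma\in Z$. This gives $J_Z\subset M(Z)$, and the formula follows.

The last assertion is due to \cite{dmrv23}, and it also follows from Lemma \ref{lem:dual}. If $E_\sigma\not\subset J_\tau$, then $J_\tau^\perp$ contains $E_\sigma^\vee$. It then contains $D_\sigma\supset E_\tau^\vee$, which is impossible since $E_\tau\subset J_\tau$.
\end{proof}

Fix $\tau$, and set
\[
Z_\alpha=\{\sigma\mid\alpha(\tau)\preceq\alpha(\sigma)\},\qquad Z_\beta=\{\sigma\mid\beta(\tau)\preceq\beta(\sigma)\}.
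\]
By \eqref{eq:order} these sets are closed downward, and their intersection is $\{\sigma\mid\sigma\leq\tau\}$. We have $J_{Z_\alpha}+J_{Z_\beta}=J_{Z_\alpha\cup Z_\beta}$, and the formula in Proposition \ref{prop:char} is additive in $Z$. Comparing characters gives
\begin{equation}\label{eq:cap}
J_\tau=J_{Z_\alpha}\cap J_{Z_\beta}.
\end{equation}
It remains to show that the two ideals on the right are radical.

\subsection{The ideal $J_{Z_\alpha}$}
A Specht polynomial of shape $\sigma$ is a multiple of one of shape $(\alpha(\sigma)^T,\emptyset)$, and the latter shape has the same $\alpha$. So $J_{Z_\alpha}$ is generated by the type $A$ Specht polynomials in $y_1,\ldots,y_n$ whose column lengths dominate $\alpha(\tau)$. By \cite[Theorem 1.1]{moy22}, these generate in $\bC[y_1,\ldots,y_n]$ the vanishing ideal of a union of subspaces defined by equations $y_i=y_j$.

Since $S$ is free over $\bC[y_1,\ldots,y_n]$, the ideal $J_{Z_\alpha}$ is an intersection of ideals generated by differences $x_i^2-x_j^2$. Each of them is a complete intersection that is smooth where all coordinates are nonzero, and no component lies in a coordinate hyperplane. Hence each is radical, and so is $J_{Z_\alpha}$.

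\subsection{The ideal $J_{Z_\beta}$}
For $p\in\bC^n$, list the multiplicities of the distinct nonzero numbers among $p_1^2,\ldots,p_n^2$. Let $\gamma(p)$ be the conjugate of the resulting partition. For disjoint subsets $C_1,C_2,\ldots$ of $[1,n]$ whose sizes form a partition $\gamma$, we call
\[
\prod_l\Bigl(x_{C_l}\prod_{i<j\text{ in }C_l}(y_j-y_i)\Bigr)
\]
a \emph{product of type $\gamma$}. If it is nonzero at $p$, each $C_l$ carries distinct nonzero squares, and therefore $\gamma\preceq\gamma(p)$. The induction in the next proof is adapted from \cite{moy22}.

\begin{lem}\label{lem:van}
Let $\cU$ be a set of partitions, of any sizes, that is closed downward under $\preceq$. Then the vanishing ideal of $X_\cU=\{p\in\bC^n\mid\gamma(p)\in\cU\}$ is generated by the products of type $\gamma\notin\cU$.
\end{lem}
\begin{proof}
These products vanish on $X_\cU$ by the observation above. Use the lexicographic order with $x_n>\cdots>x_1$. We show by induction on $n$ that the leading monomial of any nonzero $f$ vanishing on $X_\cU$ is divisible by the leading monomial of one of them. If $n=0$, the empty partition is not in $\cU$, and the empty product serves.

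Write $f=gx_n^d+(\text{lower powers of }x_n)$ with $g\neq0$. If $d=0$, then $g$ vanishes on the set $X_\cU$ in $\bC^{n-1}$, and induction applies. Otherwise let $r=\lceil d/2\rceil$. For $s\geq1$, let $\gamma^{+s}$ be obtained from $\gamma$ by adding one to its first part that is smaller than $s$, zero parts included. We have
\[
\gamma^{+s}[k]=\max\bigl(\gamma[k],\ \min(\gamma[k]+1,\ \gamma[k-1]+s)\bigr),
\]
so $\gamma^{+s}$ is increasing in both $\gamma$ and $s$, and $\gamma\preceq\gamma^{+s}$. Thus $\cU'=\{\gamma\mid\gamma^{+r}\in\cU\}$ is closed downward.

Let $p\in\bC^{n-1}$ satisfy $\gamma(p)\in\cU'$. List its distinct nonzero squares $c_1,c_2,\ldots$ by decreasing multiplicity, and continue the list with new nonzero numbers. Then $\gamma(p,\pm\sqrt{c_s})=\gamma(p)^{+s}$ lies in $\cU$ for $s\leq r$, and so does $\gamma(p,0)=\gamma(p)$. So $f(p,x_n)$ has $2r+1>d$ roots, and $g(p)=0$.

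By induction, the leading monomial of $g$ is divisible by that of a product of some type $\gamma\notin\cU'$. Add $n$ to a largest set $C_l$ of size $c<r$, which may be empty. This gives a product of type $\gamma^{+r}\notin\cU$. Its leading monomial is the previous one times $x_n^{2c+1}$, and $2c+1\leq2r-1\leq d$.
\end{proof}

Take $\cU=\{\gamma\mid\beta(\tau)\not\preceq\gamma\}$. A product of type $\gamma$ is a Specht polynomial of shape $\sigma=((n-|\gamma|),\gamma^T)$, and $\beta(\sigma)=\gamma$. By Lemma \ref{lem:van}, the vanishing ideal of $X_\cU$ is contained in $J_{Z_\beta}$.

Conversely, suppose that a Specht polynomial of shape $\sigma\in Z_\beta$ is nonzero at $p$. Each column of the first component of $\sigma$ contains at most one zero coordinate of $p$. Removing a suitable entry from each such column leaves a product of type $\beta(\sigma)$ that is nonzero at $p$. So $\beta(\tau)\preceq\beta(\sigma)\preceq\gamma(p)$, and $p\notin X_\cU$.

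Thus $J_{Z_\beta}$ is the vanishing ideal of $X_\cU$. By \eqref{eq:cap}, this completes the proof of Theorem \ref{thm:specht}. \qed

\begin{thebibliography}{DMRV23}
\bibitem[AH08]{ah08} P.~Achar and A.~Henderson, \emph{Orbit closures in the enhanced nilpotent cone}, Adv. Math. 219 (2008).
\bibitem[AHS11]{ahs11} P.~Achar, A.~Henderson and E.~Sommers, \emph{Pieces of nilpotent cones for classical groups}, Represent. Theory 15 (2011).
\bibitem[BM83]{bm83} W.~Borho and R.~MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983).
\bibitem[Car86]{car86} J.~Carrell, \emph{Orbits of the Weyl group and a theorem of DeConcini and Procesi}, Compositio Math. 60 (1986).
\bibitem[Car93]{car93} R.~Carter, \emph{Finite groups of Lie type}, Wiley, 1993.
\bibitem[CL06]{cl06} V.~Chari and S.~Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. 207 (2006).
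\bibitem[DMRV23]{dmrv23} S.~Debus, P.~Moustrou, C.~Riener and H.~Verdure, \emph{The poset of Specht ideals for hyperoctahedral groups}, Algebr. Comb. 6 (2023).
\bibitem[DP81]{dp81} C.~De Concini and C.~Procesi, \emph{Symmetric functions, conjugacy classes and the flag variety}, Invent. Math. 64 (1981).
\bibitem[ES16]{es16} M.~Ehrig and C.~Stroppel, \emph{2-row Springer fibres and Khovanov diagram algebras for type D}, Canad. J. Math. 68 (2016).
\bibitem[GP92]{gp92} A.~Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. 94 (1992).
\bibitem[Hoa24]{hoa24} D.~K.~Hoang, \emph{Hikita conjecture for classical Lie algebras}, preprint, 2024.
\bibitem[KR87]{kr87} V.~Kac and A.~Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.
\bibitem[Kas93]{kas93} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993).
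\bibitem[Kas96]{kas96} M.~Kashiwara, \emph{Similarity of crystal bases}, Contemp. Math. 194 (1996).
\bibitem[Kat09]{kat09} S.~Kato, \emph{An exotic Deligne--Langlands correspondence for symplectic groups}, Duke Math. J. 148 (2009).
\bibitem[Kat15]{kat15} S.~Kato, \emph{A homological study of Green polynomials}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).
\bibitem[Kat17]{kat17} S.~Kato, \emph{An algebraic study of extension algebras}, Amer. J. Math. 139 (2017).
\bibitem[Kat21]{kat21} S.~Kato, \emph{Kostka polynomials of $G(\ell,1,m)$}, preprint, 2021.
\bibitem[Kim20]{kim20} D.~Kim, \emph{$q$-Kreweras numbers for coincidental Coxeter groups attached to limit symbols}, arXiv:2012.08076.
\bibitem[KR71]{kor71} B.~Kostant and S.~Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971).
\bibitem[KP12]{kp12} S.~Kumar and C.~Procesi, \emph{An algebro-geometric realization of equivariant cohomology of some Springer fibers}, J. Algebra 368 (2012).
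\bibitem[Lit94]{lit94} P.~Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. 116 (1994).
\bibitem[MOY22]{moy22} S.~Murai, H.~Ohsugi and K.~Yanagawa, \emph{A note on the reducedness and Gr\"obner bases of Specht ideals}, Comm. Algebra 50 (2022).
\bibitem[SW22]{sw22} N.~Saunders and A.~Wilbert, \emph{Exotic Springer fibers for orbits corresponding to one-row bipartitions}, Transform. Groups 27 (2022).
\bibitem[Sho04]{sho04} T.~Shoji, \emph{Green functions attached to limit symbols}, Adv. Stud. Pure Math. 40 (2004).
\bibitem[SS14]{ss14} T.~Shoji and K.~Sorlin, \emph{Exotic symmetric space over a finite field, I, II}, Transform. Groups 18 (2013) and 19 (2014).
\bibitem[Sun11]{sun11} M.~Sun, \emph{Point stabilisers for the enhanced and exotic nilpotent cones}, J. Group Theory 14 (2011).
\bibitem[Tan82]{tan82} T.~Tanisaki, \emph{Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups}, T\^ohoku Math. J. 34 (1982).
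\end{thebibliography}

\end{document}
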